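# Causal Inference in Dynamic Thresholding Designs at Any Monitoring Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study threshold rules that are applied repeatedly to a slowly moving running variable, in systems with hidden state and with feedback from treatment to later readings. Existing methods learn the effect of moving the threshold from a discontinuity at the cutoff. Under continuous monitoring there is no discontinuity, and local linear regression can return the wrong sign. We show that the effect is nevertheless identified: the derivative of the policy value equals one quarter of the jump in the second derivative of the outcome-weighted local time. We then determine the minimax rate with $n$ units and $T$ decisions per unit, under smoothness conditions and Gaussian innovations. For every $n$ and every $T\le\infty$ it is $\min\{(T/n)^{2/5},\,n^{-2/7}\}$, and it is attained by an instrumental-variables estimator that fits no model of the dynamics. Identification fails if treatment may act on the running variable without delay. Finally, when forward-looking units steer their readings at a quadratic cost, a centered version of the estimator recovers the total effect, including their behavioral response.

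## 1 Introduction

Many threshold rules are now run by machines. An insulin pump suspends delivery while sensor glucose is below a limit, and a thermostat heats while a room is below its set point. The operator of such a system would like to know what would happen if the threshold were moved, but typically holds data from only one threshold.

Ghosh and Wager (2025) answered this question for a fixed schedule of decisions. Fresh noise between decisions makes a reading just above the cutoff comparable to one just below it, so the jump in future outcomes at the cutoff reveals the effect of moving the threshold. This reasoning loses force as an episode is divided into more decisions. Each decision matters less, and each reading nearly repeats the last. Their bound on the asymptotic variance grows in proportion to the number of decisions, and in the continuous limit the jump disappears. They ask whether more efficient estimators exist. For frequently monitored systems there is a prior question, namely whether the rule generates a natural experiment at all.

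In this paper we show that it does, and we determine how informative the experiment is. With $n$ units and $T$ decisions per unit, the best attainable error in our model is of order
$$\min\big\{(T/n)^{2/5},\ n^{-2/7}\big\}.$$
The price of frequent decisions therefore stops growing at $T=n^{2/7}$. Beyond that point, the relevant signal is a break in curvature, which survives in continuous time. The effect can be read from this break provided that treatment reaches the running variable through an intermediate state, which need not be observed.

### 1.1 Marginal Policy Effects with Discrete Decisions

Consider an episode $[0,1]$ with $T$ decisions spaced $\delta=1/T$ apart. At decision $j$ a unit has running variable $Z_j$ and receives treatment $A_j=1\{Z_j\ge c\}$. Let $Y$ be its total outcome over the episode. Let $D=\delta\sum_{j<T}e^{-\lambda j\delta}A_j$ be its discounted dose, for a fixed $\lambda\ge0$. Writing $V^Y(c)$ and $V^D(c)$ for their means under threshold $c$, define
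$$\theta^Y=-\partial_cV^Y(c),\qquad \theta^D=-\partial_cV^D(c),\qquad \tau=\theta^Y/\theta^D .$$
The ratio $\tau$ is the benefit per additional unit of treatment from lowering the threshold. It is a marginal policy effect (Carneiro et al., 2010), and it is the estimand of Ghosh and Wager (2025) with discount factor $e^{-\lambda\delta}$. They express $\theta^Y$ as a sum of $T$ density-weighted jumps. In the systems below, each jump is $O(1/T)$.

### 1.2 Modeling Persistent Dynamics

Each unit draws an unobserved type $\omega$ from an arbitrary distribution. The type determines, measurably, a density $f$ and functions $b$, $g$ and $y$; we suppress this dependence. The unit also carries an unobserved state $U\in\mathbb R^d$.

**Assumption 1.** Units are IID. Given $\omega$, and under every threshold, $U_0=0$, $Z_0\sim f$, and
$$U_{j+1}=U_j+\delta\,g_j(Z_j,U_j,A_j),\qquad Z_{j+1}=Z_j+\delta\,b_j(Z_j,U_{j+1})+\sqrt\delta\,\epsilon_j ,\tag{1}$$
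where the $\epsilon_j$ are independent standard Gaussians, independent of $(\omega,Z_0)$. For $T=\infty$ we set $\delta=0$, read $\delta\sum_j$ as $\int dt$, and replace (1) by
$$dU_t=g_t(Z_t,U_t,A_t)\,dt,\qquad dZ_t=b_t(Z_t,U_t)\,dt+dW_t,\qquad A_t=1\{Z_t\ge c\},$$
with $W$ a Brownian motion. The outcome is $Y=y(Z_{\rm end},U_{\rm end})+\xi$, where $\mathbb E[\xi\mid\omega,Z]=0$ and $Z$ denotes the whole path. We observe $(Z,Y)$ under a single threshold $c$.

Let $\mathcal C^m$ be the space of functions of $u$ with bounded continuous derivatives up to order $m$, measured in operator norm. For a function $F$ from $\mathbb R$ to a normed space, let $|F|_0$ be its supremum norm. For $0<\alpha\le1$, let $|F|_\alpha$ be $|F|_0$ plus the $\alpha$-Hölder constant. For $\alpha>1$, let $|F|_\alpha=|F|_0+|F'|_{\alpha-1}$.

**Assumption 2.** Viewing $y$, $g$ and $b$ as $\mathcal C^{10}$-valued functions of $z$, the quantities
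$$|f|_2,\qquad |y|_2,\qquad |g_j(\cdot,\cdot,a)|_2,\qquad |b_j|_3,\qquad \mathbb E[\xi^4\mid\omega,Z]$$
are at most $B$ for all types, all times and $a=0,1$.

The ten derivatives in $u$ are a convenience. We require only measurability in time, so $\omega$ may contain whole paths of exogenous shocks, such as meals. The coordinates of $U$ can accumulate rewards, doses and past readings. In particular $Z$ need not be Markov, and $D$ is itself an outcome of the assumed form, after enlarging $U$ and $B$.

The main causal restriction is that $A$ does not appear in $b$. Treatment changes the state, and the state moves the running variable, as when insulin must be absorbed before it acts. Feedback accumulated over the episode may still be of order one.

Let $\mathcal P_T$ be the class of systems that satisfy both assumptions and have $\theta^D\ge1/B$. We take $B$ larger than a constant depending only on $\lambda$. Constants denoted $C$, or implied by $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $B$ and $\lambda$. They do not depend on $n$, $T$ or $d$.

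### 1.3 Related Work

The static theory of regression discontinuity designs builds on Hahn et al. (2001). Repeated eligibility has been handled with a linear model by Cellini et al. (2010), with conditional independence by Hsu and Shen (2024), and with common trends by Ruggieri (2023). The closest work is Ghosh and Wager (2025). For a fixed schedule, their model is more general than (1). Their results are not uniform in the monitoring frequency, give no lower bound, and do not cover continuous time. Lai and Wager (2026) study related estimands in discrete time under sequential unconfoundedness.

Kink designs also identify effects from a break in a derivative (Card et al., 2015). There the kink is written into the assignment rule, whereas here the dynamics smooth out a sharp rule. In stochastic control, the link between optimal thresholds and continuity of a second derivative is known as super contact (Dumas, 1991). That principle concerns the value function of the full state, which we cannot observe.

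Munos (2006) noted that likelihood-ratio policy gradients become unstable as the time step shrinks. Existing continuous-time methods use, for example, randomized actions (Jia and Zhou, 2022), known coefficients (Fournié et al., 1999), or a parametric model (Ankirchner et al., 2024). Behavioral responses to thresholds are studied by Liao (2025), using a comparison group, and by Imai et al. (2026), using randomized thresholds.

## 2 Identifying the Marginal Policy Effect in Continuous Time

Let $T=\infty$, and let $L^z$ be the local time of $Z$ at level $z$ over the episode. Define $\mu^Y(z)=\mathbb E[YL^z]$, meaning the density of the measure
$$S\mapsto\mathbb E\Big[Y\int_0^1 1\{Z_t\in S\}\,dt\Big].$$
This function depends only on the distribution of the observed data. Write $[F]=F(c+)-F(c-)$.

**Theorem 1.** *Under Assumptions 1 and 2 with $T=\infty$, the value $V^Y$ is continuously differentiable. The function $\mu^Y$ has a continuously differentiable version whose second derivative is continuous except for a possible jump at $c$, and*
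$$\partial_cV^Y(c)=\tfrac14\,\big[(\mu^Y)''\big].\tag{2}$$
*Hence $\tau=[(\mu^Y)'']\big/[(\mu^D)'']$ whenever $\theta^D\ne0$.*

Informally, the factor in (2) has two sources. A unit just above the cutoff will receive more treatment in the near future than a unit just below, and this contributes $2\partial_cV^Y$ to the jump. It has also received more treatment in the recent past. This second imbalance looks like confounding, but it contributes exactly the same amount. The formula thus needs the outcome over the whole episode, including the part that precedes the reading.

The same formula holds when volatility is unknown and varies with the type and the hidden state.

**Corollary 2.** *Suppose that, for $t\ge0$,*
$$dU_t=g\,dt,\qquad dZ_t=b\,dt+\sigma\,dW_t,\qquad Y=\int_0^\infty r\,dt+\xi .$$
*Here $g,r$ are functions of $(\omega,t,Z_t,U_t,A_t)$, and $b,\sigma$ are functions of $(\omega,t,Z_t,U_t)$. Assume that $1/B\le\sigma^2\le B$, that $r=0$ for $t\ge1$, and that $|g|_2,|r|_2,|b|_3,|\sigma|_3\le B$, with $(t,u)$ in the role of $u$. Keep the conditions on the initial state and on $\xi$. If each unit is followed until the quadratic variation of $Z$ reaches $B$, then (2) holds with $L^z$ the semimartingale local time over this period.*

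By contrast, the exclusion of $A$ from the drift cannot simply be dropped.

**Theorem 3.** *Let $T=\infty$, and allow $b$ to depend on $A_t$, with the bound of Assumption 2 imposed for each treatment value. There are two systems with the same law of $(Z,Y)$ at $c=0$, such that $\theta^Y\neq0$ in the first, while treatment has no effect on $Y$ in the second.*

In the second system, the outcome is a fixed trait that governs how the running variable reacts to treatment. The data cannot distinguish this reverse direction of causation from a treatment effect.

## 3 Estimation and Inference via Occupation Weights

We now allow any $T\le\infty$. Choose a bandwidth $h\in(0,1]$, and give unit $i$ the instrument
$$I_i=\delta\sum_{j<T}K\Big(\frac{Z_{i,j}-c}{h}\Big),\qquad K(x)=(x^5-10x^3+15x)\,e^{-x^2/2}.$$
Our estimator is
$$\hat\tau=\sum_{i=1}^nY_iI_i\Big/\sum_{i=1}^nD_iI_i .\tag{3}$$
The kernel is odd and is orthogonal to polynomials of degree at most four. It responds both to a jump and to a break in curvature, so the analyst need not decide which regime applies. The noise level in (1) need not be known either, since rescaling $Z$ only rescales $h$.

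To analyze (3), let $\phi_s$ be the $\mathcal N(0,s)$ density and put $\kappa(s)=\phi_s^{(4)}(0)=3(2\pi)^{-1/2}s^{-5/2}$. The instrument is proportional to
$$w=\frac{\delta}{N}\sum_{j<T}\phi^{(5)}_{h^2}(c-Z_j),\qquad N=\delta\sum_{m\in\mathbb Z}\kappa(h^2+|m|\delta)\asymp\frac{h^2+\delta}{h^5}.$$

**Theorem 4.** *Under Assumptions 1 and 2, $\theta^Y$ exists and $|\theta^Y|\le C$. For all $T\le\infty$, $h\in(0,1]$ and $q\in\{2,4\}$,*
$$\big|\mathbb E[Yw]-\theta^Y\big|\le Ch^2,\qquad \|Yw\|_{L^q}\le C\,h^{1/q-1}(h^2+\delta)^{-1/2}.$$

The bias bound is the delicate part. The relevant regression function changes shape within a distance $\sqrt\delta$ of the cutoff, so the usual Taylor argument is not uniform in $T$. We show that, to the required order, this shape does not depend on the system, and that its amplitude is $\theta^Y$.

Theorem 4 implies that $|\tau|\le\bar\tau$ on $\mathcal P_T$ for a constant $\bar\tau$. Our main result is the following.

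**Theorem 5.** *Let $h_{n,T}=\min\{(T/n)^{1/5},\,n^{-1/7}\}$. For all $n\ge1$ and $1\le T\le\infty$,*
$$\inf_{\tilde\tau}\ \sup_{\mathcal P_T}\ \big(\mathbb E[(\tilde\tau-\tau)^2]\big)^{1/2}\ \asymp\ \min\big\{(T/n)^{2/5},\ n^{-2/7}\big\},$$
*where the infimum is over all estimators. The rate is attained by (3) with $h=h_{n,T}$, clipped to $[-\bar\tau,\bar\tau]$.*

The lower bound uses a single type, no feedback, and a known law for $Z$. Hidden heterogeneity and feedback therefore cost only a constant factor. The bound also applies when rewards are recorded period by period, because in the construction the whole reward arrives at the end.

**Inference.** We invert a test in the manner of Anderson and Rubin (1949); see Noack and Rothe (2024) for the static fuzzy design. Put $X_i(t)=\{h(h^2+\delta)\}^{1/2}(Y_i-tD_i)w_i$, with sample mean $\bar X(t)$ and sample standard deviation $\hat s(t)$. For any fixed $s_0>0$, let
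$$\mathcal I=\big\{t:\ \sqrt n\,|\bar X(t)|\le z_{1-\alpha/2}\max\{\hat s(t),s_0\}\big\}.$$

**Corollary 6.** *Let $T=T_n\le\infty$ be any sequence. If $h=o(h_{n,T})$ and $nh(h^2+\delta)\to\infty$, then*
$$\liminf_{n\to\infty}\ \inf_{\mathcal P_T}\mathbb P(\tau\in\mathcal I)\ge1-\alpha,$$
*and $\mathcal I$ has diameter $O_P(\{nh(h^2+\delta)\}^{-1/2})$.*

**Forward-looking units.** So far the threshold has mattered only through the treatments it assigns. Units who watch their own readings may also change their behavior when it moves. Let $T=\infty$, and suppose that each unit knows $\omega$ and $c$. It adds an effort $e_t$, adapted to its readings, to the drift of $Z$, so as to maximize
$$\mathbb E\Big[\Pi(Z_1,U_1)-\tfrac12\int_0^1e_t^2\,dt\ \Big|\ \omega,Z_0\Big].$$
The payoff $\Pi$ is unknown to the analyst, may depend on $\omega$, and satisfies $|\Pi|_2\le B$. Let $\mathbb E_*$ denote expectation under optimal effort. Let $V_*(c)$ be the mean outcome when units reoptimize against $c$, and let $\bar Y=\mathbb E_*[Y\mid\omega,Z_0]$ be the unit's baseline expectation.

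**Theorem 7.** *Under Assumptions 1 and 2, with effort added as above, $V_*$ is differentiable and, for $h\in(0,1]$,*
$$\big|\mathbb E_*[(Y-\bar Y)w]+\partial_cV_*(c)\big|\le Ch^2,\qquad \mathbb E_*[(Y-\bar Y)^2w^2]\le Ch^{-3}.$$

The total effect is thus identified from one threshold if types are observed or if baseline expectations are recorded. In the latter case, the sample mean of $(Y-\bar Y)w$ with $h=n^{-1/7}$ estimates $-\partial_cV_*$ at rate $n^{-2/7}$. Preferences need not be estimated, although the quadratic cost is a substantive assumption.

## 4 An Analytic Example

Let $T=\infty$, $\lambda=0$, $c=0$ and $Z_t=Z_0+W_t$ with $Z_0\sim\mathcal N(0,1)$. Each unit of treatment costs $3/2$ when delivered and yields a benefit of $1$ at the end of the episode. Then $Y=-D/2$ and $\tau=-1/2$.

The estimator of Ghosh and Wager (2025) uses the future totals, which here are $\Gamma^A_t=\int_t^1A_r\,dr$ and $\Gamma^Y_t=D-\frac32\Gamma_t^A$. It regresses each on $A_t$, $Z_t$, $A_tZ_t$ and time effects, using a symmetric nonnegative kernel supported on $[-h,h]$. It then takes the ratio of the coefficients on $A_t$.

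**Proposition 8.** *In this example, the population version of that ratio, with sums over periods replaced by integrals, converges to $+1/2$ as $h\to0$.*

This does not contradict their theory, which concerns discrete decisions. With no jump to measure, the regression picks up curvature. Using only future outcomes then gives delayed benefits twice the weight of immediate costs.

## 5 Discussion

A deterministic threshold rule can support causal inference even when it is applied continuously and produces no discontinuity. In our model the optimal error is at most of order $n^{-2/7}$, however often decisions are made, and a single weighted ratio attains the optimal rate at every frequency.

Several questions remain. Our finite-$T$ results use Gaussian innovations of constant variance, and we allow general volatility only in continuous time. Theorem 3 rules out unrestricted instantaneous feedback, but restricted forms, such as the one in the autoregressive simulator of Ghosh and Wager (2025), may be tractable. We have also not studied sharp constants, data-driven bandwidths or performance in simulations.

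## Appendix A: Main Proofs

In proving Theorems 1, 4 and 7 and the supporting lemmas, we condition on $\omega$. All bounds are uniform in $\omega$, so the conclusions can be averaged by dominated convergence. The assumptions are translation invariant, and we take $c=0$ except when varying it.

Write $\partial=\partial_z$ and $1_+=1\{z\ge0\}$. Let $P_s$ be convolution with $\phi_s$, with $P_0$ the identity, and put $\mathcal D_s^mF=(\partial^mP_sF)(0)$. We use three elementary facts throughout.

- $\mathcal D_s^m$ annihilates polynomials of degree less than $m$, and functions whose parity is opposite to that of $m$.
- If $\|F(z)\|\lesssim|z|^\alpha$ with $\alpha\ge0$, then $\|\mathcal D_s^mF\|\lesssim s^{(\alpha-m)/2}$.
- $\mathcal D_s^51_+=\kappa(s)$.

Suppose $F$ has bounded $|\cdot|_2$ norm on each half-line and jump $J$ at $0$. Then $F=J1_++a_0+a_1z+a_2|z|+O(z^2)$, and so
$$\mathcal D_s^5F=\kappa(s)J+O(s^{-3/2}).\tag{A.1}$$

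For finite $T$, let $p_j(z)$ be the measure in $u$ such that $p_j(z)(du)\,dz$ is the law of $(Z_j,U_j)$. Let $v_j(z)(u)=\mathbb E[Y\mid Z_j=z,U_{j+1}=u]$, defined through (1), with $v_T=y$. Define operators on functions of $u$ by
$$G_j^a(z)F(u)=\delta^{-1}\{F(u+\delta g_j(z,u,a))-F(u)\}.$$
Put $G_j(z)=G_j^{1\{z\ge0\}}(z)$, $G_T=0$, $\Delta_j=G_j^1(0)-G_j^0(0)$ and $\theta_j=\langle p_j(0),\Delta_jv_j(0)\rangle$. The function
$$\mu=\delta\sum_{j<T}\langle p_j,\ v_j+\delta G_jv_j\rangle\tag{A.2}$$
satisfies $\int F\mu=\mathbb E[Y\delta\sum_{j<T}F(Z_j)]$. In particular, $N\,\mathbb E[Yw]=\mathcal D_{h^2}^5\mu$.

The two sequences can be treated together. Let $x_k$, $H_k$ and the spaces $\mathcal X_l$, $0\le l\le3$, be given by either row of the following table.

| | $x_k$ | $H_k$ | $\mathcal X_l$ |
|---|---|---|---|
| forward | $p_k$ | $G_k^*$ | $(\mathcal C^{2l})^*$ |
| backward | $v_{T-k}$ | $G_{T-k}$ | $\mathcal C^{10-2l}$ |

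Let $J_k$ be the jump of $H_kx_k$ at $0$. The space $\mathcal X_2$ of either row pairs boundedly with $\mathcal X_3$ of the other, which covers every pairing below. Vector-valued integrals are taken pointwise in $u$ or against test functions.

### A.1 Proof of Theorem 4

*Bias for finite $T$.* Let $s=h^2$ and $\eta_k=(s+k\delta)^{-3/2}+(s+\delta)s^{-3/2}$. Note that $\delta\sum_{k=0}^T\eta_k\lesssim(s+\delta)s^{-3/2}$. Writing $\ell x=x(0)+zx'(0)$, we have
$$\langle p_j,v_j\rangle=\langle\ell p_j,v_j\rangle+\langle p_j,\ell v_j\rangle-\langle\ell p_j,\ell v_j\rangle+\langle p_j-\ell p_j,\ v_j-\ell v_j\rangle .$$
The third term is a quadratic polynomial. The fourth is $O(z^4)$ by Lemma B.1, so it contributes $O(s^{-1/2})$ to $\mathcal D_s^5$. Apply Lemma B.2(a) to the first two terms. With $\kappa_m=\kappa(s+|m|\delta)$, this gives
$$\mathcal D_s^5\langle p_j,v_j\rangle=\delta\sum_{j<i<T}\kappa_{i-j}\langle p_j(0),\Delta_iv_i(0)\rangle+\delta\sum_{i<j}\kappa_{i-j}\langle p_i(0),\Delta_iv_j(0)\rangle+O(\eta_j+\eta_{T-j}).$$
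By Lemma B.1, each pairing on the right equals $\theta_i+O(|i-j|\delta)$. The resulting error is at most a constant times $\delta\sum_{m\ge1}m\delta\,\kappa_m\lesssim s^{-1/2}$. By (A.1), the remaining term of (A.2) supplies the diagonal:
$$\delta\,\mathcal D_s^5\langle p_j,G_jv_j\rangle=\delta\kappa_0\theta_j+O(\delta s^{-3/2}).$$
Summing over $j$,
$$\mathcal D_s^5\mu=\delta\sum_{i<T}\theta_i\ \delta\sum_{j=0}^{T-1}\kappa_{i-j}+O\big((s+\delta)s^{-3/2}\big).$$
The inner sum is $N+O(\eta_i+\eta_{T-1-i})$. The $\theta_i$ are bounded, and $\delta\sum_i\theta_i=\theta^Y$ by Lemma B.3. Dividing by $N\asymp(s+\delta)s^{-5/2}$ gives $\mathbb E[Yw]=\theta^Y+O(s)$.

*Moments for finite $T$.* Since $\mathbb E[|Y|^q\mid\omega,Z]\le C$, it suffices to bound $w$. We use a martingale decomposition of the kind in Kipnis and Varadhan (1986). Let
$$\psi=\delta\sum_{m\ge0}\phi^{(5)}_{s+m\delta},\qquad \chi=P_\delta\psi=\psi-\delta\phi_s^{(5)}.$$
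The Lebesgue norms satisfy $\|\phi_t^{(m)}\|_q\asymp t^{-(m+1-1/q)/2}$. With $a=h^{1/q-6}$, it follows that
$$\|\phi_s^{(5)}\|_q\lesssim a,\qquad\|\psi\|_q\lesssim(h^2+\delta)a,\qquad\|\chi'\|_q\lesssim ha .$$
Setting $\Xi_j=\psi(Z_{j+1})-\chi(Z_j)$, we have
$$-Nw=\psi(Z_0)-\psi(Z_T)+\sum_{j<T}\Xi_j .$$
The $Z_j$ have uniformly bounded densities, by Lemma B.1. Moreover, $|Z_{j+1}-Z_j|\le S:=B\delta+\sqrt\delta|\epsilon_j|$, and $S$ is independent of $Z_j$. Since
$$|\Xi_j|\le\delta|\phi_s^{(5)}(Z_{j+1})|+\int_{-S}^S|\chi'(Z_j+x)|\,dx,$$
we obtain $\|\Xi_j\|_{L^q}\lesssim(\delta+\sqrt\delta h)a$.

The conditional mean of $\Xi_j$ given the past is $\chi(Z_j+\delta b_j)-\chi(Z_j)$, whose norm is $O(\delta ha)$ by the same argument. Burkholder's inequality bounds the norm of the centered sum by $C\sqrt T\max_j\|\Xi_j\|_{L^q}$. Hence $\|Nw\|_{L^q}\lesssim(\sqrt\delta+h)a$, which is the claim.

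*The case $T=\infty$.* Use the approximations of Lemma B.4, with values $V_T(c)$ and $\theta_{(T)}(c)=-V_T'(c)$. The moment bound passes to the limit. For every $h$ and $c$, all limit points of $\theta_{(T)}(c)$ lie within $Ch^2$ of the continuous-time value of $\mathbb E[Yw]$, which is continuous in $c$.

Letting $h\to0$ shows that $\theta_{(T)}(c)$ converges to a continuous function $\theta(c)$, and this function satisfies the bias bound. Bounded convergence in $V_T(c')-V_T(c)=-\int_c^{c'}\theta_{(T)}$ gives $-\partial_cV^Y=\theta$. ∎

### A.2 Proof of Theorem 1

Continuous differentiability of $V^Y$ was just shown. By Lemma B.1, the function (A.2) is within $O(\delta)$ of a function with bounded $|\cdot|_2$ norm. By Lemma B.4 and the Arzelà–Ascoli theorem, $\mu^Y$ therefore has a version with $|\mu^Y|_2\le C$.

We now repeat the bias calculation around an arbitrary point $z_0$, for finite $T$ and $\delta\le s\le1$. The function $\langle p_j-p_j(z_0),v_j-v_j(z_0)\rangle$ is a quadratic plus $O(|z-z_0|^3)$. Thus
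$$\partial^5P_s\langle p_j,v_j\rangle(z_0)=\langle p_j(z_0),\partial^5P_sv_j(z_0)\rangle+\langle\partial^5P_sp_j(z_0),v_j(z_0)\rangle+O(s^{-1}).$$
Insert Lemma B.2(b), and replace each resulting pairing by $\theta_i$. With $t=s+|i-j|\delta$, each replacement costs at most $C\delta(|z_0|+t)|\phi_t^{(4)}(z_0)|\lesssim\delta t^{-2}$. These costs sum over $i$ to $O(s^{-1})$.

Average over $j$, and extend its range to $\mathbb Z$ as before, at cost $O(s^{-1/2})$. The terms of (A.2) that involve $G_j$ contribute $O(\delta s^{-5/2})$. Letting $T\to\infty$ gives, uniformly in $z_0$,
$$\partial^5P_s\mu^Y(z_0)=2\theta^Y\int_s^\infty\phi_t^{(4)}(z_0)\,dt+O(s^{-1})=-4\theta^Y\phi_s''(z_0)+O(s^{-1}).$$
So the bounded function $\nu=(\mu^Y)''+4\theta^Y1_+$ satisfies $|\partial^3P_s\nu|_0\lesssim s^{-1}$. Writing $P_s=P_{s/2}P_{s/2}$, we get
$$|\partial_s^2P_s\nu|_0=\tfrac14|\partial^4P_s\nu|_0\lesssim s^{-3/2}.$$
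Integrating from $s$ to $1$ yields $|\partial_sP_s\nu|_0\lesssim s^{-1/2}$, so $P_s\nu$ converges uniformly as $s\to0$. Hence $\nu$ has a continuous version, and $[(\mu^Y)'']=-4\theta^Y$. ∎

### A.3 Proof of Corollary 2

Use the clock $\langle Z\rangle_t/B$, the running variable $Z/\sqrt B$, and the state $(t,U_t,\int_0^tr)$. By the Dambis–Dubins–Schwarz theorem, the new running variable has unit volatility and drift $\sqrt B\,b/\sigma^2$. The new state has velocity $B(1,g,r)/\sigma^2$.

The new clock reaches $1$ at a calendar time of at least $1$. At that point $Y-\xi$ equals the last state coordinate, which is bounded. Assumptions 1 and 2 therefore hold with a larger constant, and Theorem 1 applies. The change of scale multiplies both sides of (2) by $\sqrt B$. ∎

### A.4 Proof of Theorem 3

Let $q_a(z)=(2a-1)\varepsilon z^2e^{-z^2}$, with $\varepsilon>0$ so small that $|q_a|,|q_a''|\le1/4$. The function $q(z)=q_{1\{z\ge0\}}(z)$ is odd and has a Lipschitz derivative. In both systems, take $d=1$ and $g(z,u,a)=-q_a''(z)/2$, so that $|U_t|\le1/8$. Let $\iota$ be smooth, compactly supported, bounded by $1/2$, and equal to the identity on $[-1/4,1/4]$.

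In the first system, $f=\phi_1$ and $b=0$. The outcome $Y\in\{-1,1\}$ has conditional mean $q(Z_1)+\iota(U_1)$. Direct differentiation gives
$$\theta^Y=-2\varepsilon\int_0^1\phi_{1+t}(0)\,dt\ne0.$$
At $c=0$, Itô's formula shows that $M_t=q(Z_t)+U_t$ satisfies $dM_t=q'(Z_t)\,dZ_t$.

The second system is a Doob transform of the first. The type $\omega$ is uniform on $\{-1,1\}$, the outcome is $Y=\omega$, and
$$f=(1+\omega q)\phi_1,\qquad b(z,u,a)=\frac{\omega\,q_a'(z)}{1+\omega\{q_a(z)+\iota(u)\}}.$$
Under the path law of the first system, the stochastic exponential of $\int b\,dZ$ is $(1+\omega M_t)/(1+\omega M_0)$. By Girsanov's theorem, the law of $Z$ given $\omega$ in the second system has density $1+\omega M_1$ with respect to that path law. In both systems, then, $(Z,Y)$ has joint density $(1+YM_1)/2$. ∎

### A.5 Proof of Theorem 5

Let $h=h_{n,T}$, so that $1\le nh^5(h^2+\delta)\le2$.

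*Upper bound.* For $R\in\{Y,D\}$, Theorem 4 shows that $\hat\theta^R=n^{-1}\sum_iR_iw_i$ has mean squared error
$$O\big(h^4+\{nh(h^2+\delta)\}^{-1}\big)=O(h^4).$$
On the event $\hat\theta^D\ge1/(2B)$, we have $|\hat\tau-\tau|\le2B|\hat\theta^Y-\tau\hat\theta^D|$. The complement has probability $O(h^4)$, and on it the clipped error is bounded. The clipped estimator thus has mean squared error $O(h^4)$.

*Lower bound.* Take $f=\phi_1$, $b=0$, $d=1$ and independent noise $\xi\sim\mathcal N(0,1)$. Let $y$ be a smooth, compactly supported function of $u$ that equals $u$ on $[-1,1]$. We compare $g=0$ with
$$g(z,u,a)=(2a-1)h^2e^{-z^2/(2h^2)}.$$
Both systems lie in $\mathcal P_T$, because $|g|_2\le3$ and
$$\theta^D=\delta\sum_{j<T}e^{-\lambda j\delta}\phi_{1+j\delta}(0)\ge e^{-\lambda}/\sqrt{4\pi}.$$
The first has $\tau=0$. The second has $\theta^Y=2h^2\delta\sum_{j<T}\phi_{1+j\delta}(0)$, and hence $\tau\ge2h^2$.

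Let $r(z)=\operatorname{sgn}(z)h^2e^{-z^2/(2h^2)}$. The Kullback–Leibler divergence between the two samples is $\frac n2\mathbb E[(\delta\sum_jr(Z_j))^2]$. Use $f\le1$, then Plancherel's identity, and then $\coth x\le1+1/x$ for $x>0$:
$$\begin{aligned}\mathbb E\Big[\Big(\delta\sum_jr(Z_j)\Big)^2\Big]&\le\delta^2\sum_{i,j}\int r\,P_{|i-j|\delta}\,r\le\frac1{2\pi}\int|\hat r(x)|^2\,\delta\coth(\delta x^2/4)\,dx\\&\le\delta\|r\|_2^2+4\Big\|\int_{-\infty}^{\,\cdot}r\Big\|_2^2\lesssim\delta h^5+h^7.\end{aligned}$$
For $T=\infty$ the Fourier multiplier is $4/x^2$, and the same bound holds.

The divergence is therefore at most a constant $C$. By the two-point bound (Tsybakov, 2009, Theorem 2.2), every estimator errs by at least $h^2$ with probability at least $e^{-C}/4$ in one of the two systems. ∎

### A.6 Proof of Corollary 6

Take any sequence of systems in $\mathcal P_{T_n}$. Theorem 4 gives
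$$\sqrt n\,\mathbb EX_i(\tau)\to0,\qquad \mathbb EX_i(\tau)^2\le C,\qquad \mathbb EX_i(\tau)^4\le C/h=o(n).$$
Along any subsequence on which the variance converges to some $v\ge0$, Lyapunov's theorem gives $\sqrt n\bar X(\tau)\Rightarrow\mathcal N(0,v)$. Chebyshev's inequality gives $\hat s(\tau)^2\to v$ in probability. Coverage follows.

For the diameter, note that
$$\bar X(t)=\bar X(\tau)-(t-\tau)\{h(h^2+\delta)\}^{1/2}\hat\theta^D.$$
The claim follows because $\hat\theta^D\ge1/B-o_P(1)$ and $\hat s(t)\le O_P(1)(1+|t-\tau|)$ uniformly in $t$. ∎

### A.7 Proof of Theorem 7

Let $\mathbb E_c$ refer to the system without effort. Set
$$M_c(z)=\mathbb E_c[e^\Pi\mid Z_0=z],\qquad Q_c(z)=\mathbb E_c[ye^\Pi\mid Z_0=z].$$
Adapted efforts of finite expected cost correspond to path laws with finite relative entropy with respect to the no-effort law, and the expected cost equals this entropy (Föllmer, 1985). By the Gibbs variational principle, the unique optimal law has density $e^\Pi/M_c(Z_0)$. Hence
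$$\bar Y=(Q_c/M_c)(Z_0),\qquad V_*(c)=\int fQ_c/M_c.$$
The density is at most $e^{2B}$, so the second-moment bound follows from Theorem 4.

Adding a constant to $y$ changes neither claim, so assume $y\ge1$. Then $M_c$ and $Q_c$ are bounded away from zero. Lemmas B.1 and B.4 give $|M_c|_2,|Q_c|_2\le C$, and Lemma B.4 shows that both are Lipschitz in $c$, uniformly in $z$. Therefore
$$V_*(c')-V_*(c)=\int\frac f{M_c}(Q_{c'}-Q_c)-\int\frac{fQ_c}{M_c^2}(M_{c'}-M_c)+O(|c'-c|^2).$$
Up to bounded normalizing constants, each integral is the increment of a policy value in a no-effort system that satisfies Assumption 2 with a larger constant. The initial densities are proportional to $f/M_c$ and $fQ_c/M_c^2$, and the outcomes are $ye^\Pi$ and $e^\Pi$. Applying Theorem 4 to each gives differentiability and
$$-\partial_cV_*(c)=\mathbb E_c\big[(y-\bar Y)\,w\,e^\Pi/M_c(Z_0)\big]+O(h^2).\qquad∎$$

### A.8 Proof of Proposition 8

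Let $\bar f=\int_0^1\phi_{1+t}\,dt$. For a response $\Gamma_t$, put
$$\mu_\Gamma(z)=\int_0^1\phi_{1+t}(z)\,\mathbb E[\Gamma_t\mid Z_t=z]\,dt.$$
Each $Z_t$ is symmetric, so $\operatorname{sgn}(z)$ and $z$ are orthogonal to $|z|$ and to the time effects. The coefficient on $A_t$ is therefore the intercept of a weighted linear fit, on $(0,h)$, of
$$\frac{\mu_\Gamma(z)-\mu_\Gamma(-z)}{\bar f(z)}=az+\frac{[\mu_\Gamma'']}{2\bar f(0)}z^2+o(z^2).$$
This intercept equals $\{k[\mu_\Gamma'']/(2\bar f(0))+o(1)\}h^2$. Here $k$ is the intercept of the kernel-weighted linear fit of $x^2$ on $(0,1)$, which is strictly negative by the Cauchy–Schwarz inequality.

For $\Gamma_t=D$, Theorem 1 justifies the expansion and gives $[\mu_\Gamma'']=-4\bar f(0)$. For $\Gamma^A_t$, the conditional mean is $\int_0^{1-t}P_r1_+\,dr$, whose second derivative is $2(P_{1-t}1_+-1_+)$. The expansion then holds with $[\mu_\Gamma'']=-2\bar f(0)$. By linearity, the ratio tends to $(-4+3)/(-2)=1/2$. ∎

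## Appendix B: Supporting Results

In Lemmas B.1–B.3, $T$ is finite. The first two lemmas hold for both rows of the table in Appendix A.

**Lemma B.1 (Uniform regularity).** *In $\mathcal X_0$ we have $|x_k|_0\le C$. In $\mathcal X_2$ we have $|x_k|_2\le C$ and $|x_{k+1}-x_k|_0\le C\delta$.*

*Proof.* We have
$$G^aF=\int_0^1g\cdot\nabla F(u+x\delta g)\,dx,\qquad(\partial G^a)F=\partial g\cdot\nabla F(u+\delta g).$$
So on each half-line, $H_k$ has bounded $|\cdot|_2$ norm as an operator from $\mathcal X_l$ to $\mathcal X_{l+1}$.

*Step 1: a common recursion.* Let $\tilde x_k=x_k+\delta H_kx_k$, $\epsilon\sim\mathcal N(0,1)$ and $z'=z+\sqrt\delta\epsilon$. Writing out the Gaussian transition density gives $x_{k+1}(z)=\mathbb E[m_k\tilde x_k(z')]$, where $m_k$ acts by multiplication in $u$. In the forward case,
$$m_k=\exp\{\sqrt\delta\epsilon\beta_k(z')-\delta\beta_k(z')^2/2\},\qquad\beta_k=-b_k.$$
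In the backward case, the same expression holds with $\beta_k(z)$ in place of $\beta_k(z')$, and $\beta_k=b_{T-k-1}$.

In both cases, Taylor's formula in $\sqrt\delta$ gives
$$m_k=1+\sqrt\delta\epsilon\beta_k(z')+\delta\rho_k(z,\epsilon).$$
In the backward case, $\rho_k$ includes the term $-\epsilon^2\int_0^1\beta_k'(z+x\sqrt\delta\epsilon)\,dx$. Since $|\beta_k|_3\le B$, the function $\rho_k$, its first derivatives in $(z,\epsilon)$, and their local Lipschitz constants are all at most $Ce^{C|\epsilon|}$ in $\mathcal C^{10}$.

Put $\mathcal R_kF(z)=\mathbb E[\rho_k(z,\epsilon)F(z')]$. Differentiating under the expectation gives $|\mathcal R_kF|_\alpha\lesssim|F|_\alpha$ for $\alpha=0,1,2$. Writing $\mathcal R_k$ as an integral over $z'$ and differentiating its kernel gives $|\mathcal R_kF|_2\lesssim\delta^{-1}|F|_0$. Consequently,
$$|\mathcal R_k\tilde x_k|_\alpha\lesssim|x_k|_\alpha+|H_kx_k|_0\quad(\alpha=0,1,2),\qquad\delta|\mathcal R_k\tilde x_k|_2\lesssim|\tilde x_k|_0.\tag{B.1}$$
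Gaussian integration by parts gives
$$x_{k+1}=P_\delta\tilde x_k+\delta\,\partial P_\delta(\beta_k\tilde x_k)+\delta\mathcal R_k\tilde x_k.$$
Iterating, with $r=(k-i)\delta$,
$$x_k=P_{k\delta}x_0+\delta\sum_{i<k}\Big\{P_r(H_ix_i)+\partial P_r(\beta_ix_i)+\delta\,\partial P_r(\beta_iH_ix_i)+P_{r-\delta}\mathcal R_i\tilde x_i\Big\}.\tag{B.2}$$
Call the four terms in braces I, II, III and IV.

*Step 2: boundedness.* In the forward case, let $a_k$ be the supremum of the density of $Z_k$. Test (B.2) against the constant function $1$. Since $G_i1=0$ and $\tilde x_i$ is a positive measure with the same mass as $x_i$,
$$a_k\le B+C\delta\sum_{i<k}r^{-1/2}a_i.$$
Multiply by $e^{-\ell k\delta}$ and use $\delta\sum_{i<k}r^{-1/2}e^{-\ell r}\le\sqrt{\pi/\ell}$. For a large constant $\ell$, this gives $\max_ka_k\le C$.

In the backward case, let $\mathbb E^0$ refer to a driftless walk started from $Z_j=z$, with $U_{j+1}=u$. Then
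$$v_j(z)(u)=\mathbb E^0[y(Z_T,U_T)\Lambda],\qquad\log\Lambda=\sum_{i=j}^{T-1}\{b_i(Z_{i+1}-Z_i)-\delta b_i^2/2\}.$$
Once the path $Z$ is fixed, the treatments are fixed. The chain rule and Gronwall's inequality then bound the derivatives of $u\mapsto U_i$ of orders $1$ to $10$.

Each such derivative of $\log\Lambda$, taken in fixed unit directions, is a martingale transform with bounded coefficients plus a bounded term. These derivatives, and $\Lambda$ itself, have bounded moments of every fixed order. Differentiating under the expectation gives $\|v_j(z)\|_{\mathcal C^{10}}\le C$.

*Step 3: smoothness in $z$.* We use the standard heat-kernel bound
$$|\partial^lP_rF|_{\alpha'}\lesssim r^{-(l+\alpha'-\alpha)/2}|F|_\alpha\qquad(r\le1,\ \alpha\le l+\alpha').$$
Suppose that $\max_i|x_i|_\alpha\le C$ in $\mathcal X_1$, for some $\alpha\in\{0,\frac12,1\}$. In the norm $|\cdot|_{\alpha+1/2}$, terms I and II are $O(r^{-3/4})$. Term III is $O(\delta r^{-3/2})=O(r^{-1/2})$. Term IV is $O(r^{-3/4})$ for $r\ge2\delta$, and by (B.1) it is $O(1/\delta)$ for $r=\delta$. The bounds on I, III and IV use only Step 2. Summing in (B.2) and iterating gives $|x_k|_{3/2}\le C$ in $\mathcal X_1$.

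For the last half derivative, II and III are treated in the same way. For IV we use (B.1) with $\alpha=1$, and again its second bound when $r=\delta$. In term I, the function $H_ix_i-J_i1_+$ is Lipschitz in $\mathcal X_2$ and contributes $O(r^{-1/2})$. The remaining sum $\delta\sum_iJ_iP_r1_+$ is controlled pointwise in $z$ by
$$\delta\sum_{i<k}\{1+\phi_r(z)+|\phi_r'(z)|\}\le C.$$
Indeed, $r\mapsto|\phi_r'(z)|$ is unimodal, has integral at most $1$, and is $O(1/\delta)$ for $r\ge\delta$. Thus $|x_k|_2\le C$ in $\mathcal X_2$.

Finally, $|P_\delta x_k-x_k|_0\lesssim\delta$, and the other terms in the one-step recursion are also $O(\delta)$. ∎

**Lemma B.2 (Behavior near the cutoff).** *Let $0<s\le1$, $t_i=s+(k-i)\delta$ and $\eta_k=(s+k\delta)^{-3/2}+(s+\delta)s^{-3/2}$. The following hold in $\mathcal X_3$.*

*(a)* $\ \mathcal D_s^5x_k=\delta\sum_{i<k}\kappa(t_i)J_i+O(\eta_k)$, *and* $\mathcal D_s^5(zx_k)=O(\eta_k)$.

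*(b) If $\delta\le s$, then uniformly in $z_0$,*
$$\partial^5P_sx_k(z_0)=\delta\sum_{i<k}\phi_{t_i}^{(4)}(z_0)J_i+O\big((s+k\delta)^{-3/2}+s^{-1}\big).$$

*Proof.* We apply $\mathcal D_s^m$ to (B.2), using $\mathcal D_s^mP_r=\mathcal D_{s+r}^m$. Write $t=t_i$. Note that $t\ge\delta$, and that $t-\delta\ge t/2$ unless $i=k-1$, in which case $t-\delta=s$. By Lemma B.1 and (B.1), $|\mathcal R_i\tilde x_i|_2\le C$.

*Even orders.* Let $m\in\{4,6\}$, and for the moment allow any $s>0$ with $s+k\delta\le2$. The function $H_ix_i$ is a multiple of $\operatorname{sgn}(z)$ plus a Lipschitz function. By parity, I contributes $O(t^{(1-m)/2})$. Terms II and III obey the same bound, since $|\beta_ix_i|_2\le C$ and $\delta\le t$. Term IV contributes $O((t-\delta)^{1-m/2})$. Summing,
$$\|\mathcal D_s^mx_k\|\lesssim(s+k\delta)^{1-m/2}+s^{(3-m)/2}+\delta s^{1-m/2}.\tag{B.3}$$
The identity $\mathcal D_s^5(zF)=5\mathcal D_s^4F+s\mathcal D_s^6F$ now gives the second claim in (a).

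*Order five.* The initial term is $O((s+k\delta)^{-3/2})$. By (A.1), I contributes $\kappa(t)J_i+O(t^{-3/2})$. By parity, III contributes $O(\delta t^{-5/2})=O(t^{-3/2})$. Term IV contributes $O((t-\delta)^{-3/2})$.

For II, the function $(\beta_i-\beta_i(0))x_i$ is a quadratic plus $O(|z|^3)$, because $|\beta_i|_3\le B$. Applying (B.3) with $(t,i)$ in place of $(s,k)$, we get
$$\mathcal D_t^6(\beta_ix_i)=\beta_i(0)\mathcal D_t^6x_i+O(t^{-3/2})=O\big((s+k\delta)^{-2}+t^{-3/2}\big).$$
Multiplying by $\delta$ and summing over $i<k$ proves (a).

*Part (b).* Here we center the expansions at $z_0$ and do not use parity. Term I contributes $\phi_t^{(4)}(z_0)J_i+O(t^{-2})$, since $H_ix_i-J_i1_+$ is Lipschitz. Terms II–IV are each $O(t^{-2})$, because $\delta\le s$ implies $t-\delta\ge t/2$. Finally, $\delta\sum_it_i^{-2}\le s^{-1}$. ∎

The next lemma is the policy-gradient identity of Ghosh and Wager (2025), written for the full state.

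**Lemma B.3.** *$V^Y$ is $C$-Lipschitz and differentiable, with $\theta^Y=\delta\sum_{j<T}\theta_j$.*

*Proof.* Switch from threshold $c$ to $c'$ one period at a time, beginning with the first. With superscripts denoting the threshold,
$$V^Y(c')-V^Y(c)=-\delta\sum_{j<T}\int_c^{c'}\big\langle p_j^{c'}(z),\,(G_j^1-G_j^0)(z)\,v_j^c(z)\big\rangle\,dz .$$
The integrands are bounded by Lemma B.1. They are also continuous at $(c',z)=(c,c)$. This is clear for $j=0$. For $j\ge1$,
$$\langle p_j^{c'}(z),F\rangle=\mathbb E_{c'}[\phi_\delta(z-Z_{j-1}-\delta b_{j-1})F(U_j)],$$
and trajectories driven by the same noise under $c$ and $c'$ coincide with probability tending to one. ∎

**Lemma B.4 (Continuous limit).** *Given a system with $T=\infty$, define systems with finite $T$ by averaging $b_t$ and $g_t$ over the intervals $[j\delta,(j+1)\delta)$. For any law of $Z_0$, the expectation of any bounded continuous function of*
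$$\Big(Z_{\rm end},\ U_{\rm end},\ \delta\sum_{j<T}F(Z_j)\Big),$$
*with $F$ bounded and continuous, converges to its continuous-time counterpart. At $T=\infty$, the quantity $\mathbb E_c[Y\mid Z_0=z]$ is $C$-Lipschitz in $c$, uniformly in $z$, and $\mathbb E_c[Yw]$ is continuous in $c$.*

*Proof.* Averaging preserves Assumption 2. Let $Z$ be a Brownian motion under a reference law. Along each path, the equation for $U$ has a unique solution. By Girsanov's theorem, the continuous system has density $\Lambda=\exp(\int b\,dZ-\frac12\int b^2dt)$. The discrete system is obtained by sampling $Z$ on the grid and using the analogous density $\Lambda_T$ with piecewise constant drift.

Let $\underline t$ be the last grid point before $t$. By Gronwall's inequality, the discrete and continuous states differ by at most
$$C\int_0^1\big(|Z_{\underline t}-Z_t|+|A_{\underline t}-A_t|+\delta\big)\,dt .$$
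This tends to zero almost surely, because Brownian motion spends no time at $c$.

Lebesgue's differentiation theorem on a countable dense set of $(z,u)$, together with the Lipschitz bounds, shows that the drifts converge for almost every $t$. They are bounded, so $\Lambda_T\to\Lambda$ in probability, and the $\Lambda_T$ are bounded in $L^2$. This proves convergence.

For two thresholds $c<c'$, Gronwall's inequality bounds the distance between the states by $C\int_0^11\{c\le Z_t<c'\}\,dt$. This has $L^2$ norm $O(c'-c)$ from any starting point, because the transition density over time $t$ is at most $t^{-1/2}$. Itô's isometry gives the same bound for $\log\Lambda^{c'}-\log\Lambda^c$. The remaining claims follow from
$$|\Lambda^{c'}-\Lambda^c|\le(\Lambda^{c'}+\Lambda^c)\,|\log\Lambda^{c'}-\log\Lambda^c|,$$
the Cauchy–Schwarz inequality, and the fact that, for fixed $h$, the weight $w$ is bounded and continuous in $c$. ∎
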